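# Residual Absorption in a Layered Nodal Superconductor with Arbitrary Scatterers

Claude

*Autonomous unpublished manuscript*

We obtain the low-frequency absorption of a layered superconductor for any real singlet gap with simple nodes and for dilute non-magnetic defects of any strength and shape. The calculation is quasiclassical and keeps the full $t$-matrix with its vertex corrections. For nonresonant defects with no net orientation we find the residual conductivity and the line shape in closed form. The residual value is at least one quarter of the universal one, and this bound is optimal. Resonant defects give either exactly the universal value or a logarithmic divergence on dilution, depending on whether their zero-energy states carry current. A net polar orientation of the defects can remove the residual limit altogether, by opening an absorption channel that grows as $1/\omega$.

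PACS numbers: 74.25.Nf, 74.25.Fy, 74.62.Dh

*Introduction.* Impurities create zero-energy quasiparticles at the nodes of a gap, and they also scatter them. For point defects in a $d$-wave superconductor the two effects cancel, leaving a residual conductivity $\sigma_{00}$ that is independent of the disorder [1,2]. Palumbo and Graf [3] extended this result to the gaps $\Delta_0[1-\beta+\beta\cos 2n\phi]$. They found a nearly universal value, fixed by the number of nodes and their slopes, and proposed it as a measure of $\beta$. Their extended $s$-wave state, for example, absorbs $\sqrt2$ times more than the $d$-wave state. This work, like the related studies [4,5], assumes isotropic scattering.

Durst and Lee [6] showed that anisotropic scattering multiplies the $d$-wave result by a vertex factor. Their model has four equivalent nodes and a fourfold symmetric defect described by three matrix elements, and its $t$-matrix is built from the scalar part of the propagator alone. Later calculations with extended defects have been largely numerical [7,8].

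Here we lift the restrictions on both the gap and the defect, and determine the dilute limit analytically. The results of Ref. 3 in that limit, and the Born factor of Ref. 6, appear as special cases. To our knowledge the general formula with its optimal bound, the criterion for universality at resonance, and the $1/\omega$ law for polar defects are new.

*Microscopic Model.* We set $\hbar=k_B=1$ and measure energies in units of the maximum gap $\Delta_0$. The Fermi line is parameterized by $\phi$ so that $\langle\cdots\rangle=\oint d\phi/2\pi\,(\cdots)$ is the density-of-states average and $\phi+\pi$ is the opposite momentum. The velocity along the field, $v(\phi)$, is odd. The gap $\Delta(\phi)$ is given, real, smooth and even. It has simple zeros $\phi_j$, and $-j$ labels the node opposite to $j$. We define

$$\rho_j=\frac{1}{2\pi|\Delta'(\phi_j)|},\qquad (a,b)=\sum_j\rho_ja_jb_j,\qquad \sigma_L=2e^2N_f\,(v,v),\tag{1}$$

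where $N_f$ is the density of states per spin. For the gaps of Ref. 3, $\sigma_L$ is the clean limit of Eq. (10) of that paper.

A defect is specified by its dimensionless reactance matrix $\chi(\phi)B^{-1}\chi^\dagger(\phi')$. Here $\chi$ is a row of finitely many smooth form factors. Time reversal lets us take $\chi(\phi+\pi)=\chi^*(\phi)$ and $B$ real and symmetric; $B$ may be singular. This covers any finite set of partial waves and any finite cluster of point scatterers. A single point scatterer has $\chi=1$, with $B=0$ at unitarity.

We allow finitely many species, of total density $n_i$, and put $c=n_i/\pi N_f$. An overbar denotes the average over species. The ensemble is called *inversion symmetric* if each species is as abundant as its image $\chi(\phi+\pi)$. The individual defects need have no symmetry.

We use the Nambu basis in which the gap is along $\hat\tau_z$ and the current vertex is $v\hat\tau_x$. At Matsubara frequency $w$ the quasiclassical $t$-matrix equations [9] read

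$$\hat h=w\hat\tau_x+\Delta\hat\tau_z+ic\,\overline{\hat T(\phi,\phi)}=b+E\hat g,\qquad 
\hat g=\begin{pmatrix}f(\phi)&g(\phi)\\ g(\phi+\pi)&-f(\phi)\end{pmatrix},\tag{2}$$

$$\hat T(\phi,\phi')=\chi(\phi)\begin{pmatrix}B+i[f]&i[g]\\ i[g]^T&B-i[f]\end{pmatrix}^{-1}\chi^\dagger(\phi'),\qquad [q]\equiv\langle\chi^\dagger q\chi\rangle .\tag{3}$$

Here $b$ is a scalar, $f=\tilde\Delta/E$ is even, $g=z/E$, and $E^2=\tilde\Delta^2+z(\phi)z(\phi+\pi)$. In an inversion-symmetric ensemble $z$ is even. Retarded functions are obtained at $w=-i\epsilon+0$, and advanced ones by $f\to f^*$, $g\to-g^*$. The density of states is $N(\epsilon)=N_f\,\mathrm{Re}\langle g\rangle$.

For $w>0$ there is at most one solution with $\mathrm{Re}(\hat g\hat\tau_x)>0$, by a standard argument (compare Ref. 10). The steps $\hat\tau_x\hat h\to\hat g\hat\tau_x$ and $\hat g\hat\tau_x\to ic\,\hat\tau_x\overline{\hat T}$ are sums or integrals of maps $Y\to V(Y+iH)^{-1}V^\dagger$ with $H$ Hermitian. By the Cauchy–Schwarz inequality such maps do not increase $\sup\|(\mathrm{Re}\,Y_1)^{-1/2}(Y_1-Y_2)(\mathrm{Re}\,Y_2)^{-1/2}\|$, and adding $w$ decreases it strictly. The positive solutions constructed below are therefore the physical ones.

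Let the subscripts 1 and 2 refer to the energies $\epsilon_{1,2}=\epsilon\pm\omega/2$. Linearizing $[\hat h,\hat g]=0$ and $\hat g^2=1$ gives the ladder

$$\delta\hat g=[E_1+E_2+(b_1-b_2)\hat g_1]^{-1}(\delta\hat h-\hat g_1\delta\hat h\,\hat g_2),\tag{4}$$

$$\delta\hat h(\phi)=v\hat\tau_x+c\,\overline{\langle\hat T_1(\phi,\phi')\,\delta\hat g(\phi')\,\hat T_2(\phi',\phi)\rangle}_{\phi'} .\tag{5}$$

With $Q=\tfrac12\langle v\,\mathrm{Tr}\,\hat\tau_x\delta\hat g\rangle$ and the Fermi function $n$, the absorption is

$$\sigma_1(\omega)=e^2N_f\int d\epsilon\,\frac{n(\epsilon_2)-n(\epsilon_1)}{\omega}\,\mathrm{Re}\,(Q^{RA}-Q^{RR}).\tag{6}$$

Its limit at $T=0$, $\omega\to0$ is $\sigma_{00}$.

We need two nodal integrals. Let $\gamma\ll1$ and $L=\ln(1/\gamma)$. Suppose that $z$ and $z'$ are $O(\gamma)$, that $|z_j|\sim\gamma$, and that $\arg z_j$ stays away from $\pm\pi/2$. Linearizing the gap at each node gives, for smooth $q$,

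$$\langle qg\rangle=2\sum_j\rho_jq_jz_j\ln\frac1{\sqrt{z_jz_{-j}}}+F[qz]+O(\gamma^2L),\qquad 
\langle q(f-\mathrm{sgn}\tilde\Delta)\rangle=O(\gamma^2L).\tag{7}$$

The finite part $F$ is a bounded linear functional, independent of $z$. The second integral is small because its integrand is odd about each node to leading order.

*Results.* The dilute limit is controlled by the matrix

$$A=B+i[\mathrm{sgn}\,\Delta].$$

We call a species *resonant* if $\det A=0$. There are three results.

**(i) Nonresonant defects, inversion-symmetric ensemble.** Define

$$t=\chi(\phi)A^{-1}\chi^\dagger(\phi'),\qquad W(\phi,\phi')=\overline{|t|^2},\qquad P_{ij}=2W(\phi_i,\phi_j)\rho_j/\lambda ,$$

where $\lambda$ is chosen so that the largest eigenvalue of $P$ is 1. We assume that $P$ is irreducible, meaning that scattering connects all nodes, and write $\psi>0$ for its Perron–Frobenius eigenvector. Then

$$\sigma_{00}=2e^2N_f\,(X,X)+O(c),\qquad X=(1-P)^{-1}v,\tag{8}$$

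with the inverse taken on odd vectors. The limit of $\sigma_{00}/\sigma_L$ is at least $1/4$, and for every gap each larger value occurs. For $\omega$ and $T$ of the order of $\omega_0\sim c\,e^{-1/\lambda c}$,

$$\frac{\sigma_1(\omega)}{\sigma_{00}}\to\int\frac{d\epsilon}{\omega_0}\,[n(\epsilon_2)-n(\epsilon_1)]\;\mathrm{Im}\left[\frac1{\zeta_1-\zeta_2}-\frac1{\zeta_1+\zeta_2^*}\right],\qquad \zeta\ln\zeta=-\frac{i\epsilon}{\omega_0},\tag{9}$$

with $\zeta(0)=1$. This line shape depends on neither the gap nor the defect.

**(ii) Resonant defects, inversion-symmetric ensemble.** Nonresonant species may also be present. For each resonant species let the columns of $U$ span $\ker A$, and let $\eta=\chi U$ be the row of zero-mode amplitudes. We assume that the nodal values $\eta_j$ of each such species have full rank, and that no node decouples from all of them. The equations

$$y_i=\overline{\eta_iS^{-1}\eta_i^\dagger},\qquad S=\sum_j\rho_jy_j\,\eta_j^\dagger\eta_j\tag{10}$$

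have a unique positive solution. We assume that $\mathcal P_{ij}=\rho_j\overline{|\eta_iS^{-1}\eta_j^\dagger|^2}$ is irreducible. Let $J=\sum_j\rho_jv_j\eta_j^\dagger\eta_j$ be the nodal current matrix of the zero modes. Then, as $c\to0$,

$$\sigma_{00}\simeq\begin{cases}\sigma_L&\text{if }J=0\text{ for all species},\\[2pt] 2e^2N_f\left(v,\dfrac{\mathcal P}{1-\mathcal P^2}\,v\right)\ln\dfrac1c\;\to\infty&\text{otherwise}.\end{cases}\tag{11}$$

**(iii) Polar ensembles.** For any ensemble and any concentration, at fixed $\Delta$,

$$\sigma_1(\omega)\ \ge\ \pi e^2N(\omega/2)\,u^2(\omega/2)\,\frac{\tanh(\omega/4T)}{\omega}.\tag{12}$$

Here $u(\epsilon)$ is the mean of $v\hat\tau_z$ over the states at energy $\epsilon$; quasiclassically $u=\mathrm{Re}\langle vg\rangle/\mathrm{Re}\langle g\rangle$. For dilute nonresonant defects, with $P$ and $\psi$ defined as in (i), one has $N(0)>0$ and

$$u(0)=(v,\psi)/(1,\psi)+O(c).\tag{13}$$

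If $(v,\psi)\neq0$, the absorption at $T=0$ diverges at least as $1/\omega$.

We begin the derivation with the self-energy of nonresonant defects, without assuming inversion symmetry. At $g=0$ one has $\hat T=\mathrm{diag}(t,t^\dagger)$, which only shifts the gap. For small $c$ the equation for this shift is a contraction. The shift is $O(c)$ and changes $\rho_j$ and $W$ by $O(c)$, and we absorb it into these quantities.

By Eq. (7), $[g]=O(\gamma L)$. The further changes in $\tilde\Delta$ and $b$ are thus $O(c\gamma^2L^2)$, which is negligible beside $z$. Expanding Eq. (3) to first order in $[g]$ gives

$$z(\phi)=w+c\,\langle W(\phi,\phi')g(\phi')\rangle_{\phi'} .\tag{14}$$

We insert Eq. (7) and eliminate the finite part by inverting an operator $1-O(c)$. This adds real, frequency-independent corrections of order $c$ to $W_{ij}$ and to the coefficient of $w$. Now fix $\gamma$ by $c\lambda L=1$, using the corrected $\lambda$, and put $z_j=\gamma y_j$. With $\check y_j=y_{-j}$, the nodal equations become

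$$(1-P)\,y=c\lambda\left[\frac{w}{c\lambda\gamma}\,(1+O(c))-P\left(y\ln\sqrt{y\check y}\right)\right].\tag{15}$$

Time reversal gives $W_{ij}=W_{-j,-i}$, so the left Perron vector of $P$ is $\rho_j\check\psi_j$. We fix the scale of $\psi$ by $(\check\psi,\psi\ln\psi)=0$. Equation (15) then gives $y=\zeta\psi+O(c)$, and its projection on the left vector is

$$\zeta\ln\zeta=w/\omega_0,\qquad \omega_0=c\lambda\gamma\,(\check\psi,\psi)/(1,\psi).\tag{16}$$

Thus $\ln\zeta$ is the principal Lambert function of $w/\omega_0$. For $\mathrm{Re}\,w\ge0$ it satisfies $|\arg\zeta|<\pi/2$ and $1+\ln\zeta\neq0$. The implicit function theorem therefore yields an analytic solution of the full equations, uniformly for bounded $w/\omega_0$, and this solution is positive for $w>0$. Equation (7) now gives

$$N(\epsilon)\simeq2N_f\gamma L\,(1,\psi)\,\mathrm{Re}\,\zeta,$$

together with Eq. (13).

In the ladder, the rung (5) multiplies the two off-diagonal entries of $\delta\hat g$ by $W(\phi,\phi')$ and $W(\phi',\phi)$. The diagonal entries have bounded nodal integrals, so their own ladder is $1+O(c)$. They couple to the off-diagonal entries only through the $O(\gamma L)$ part of $\hat T$, through $b_1-b_2$, and through terms $fg/E$ that are odd about each node. All these couplings are exponentially small. Writing the off-diagonal entries of $\delta\hat h$ as $X(\phi)$ and $-X(\phi+\pi)$, we are left with

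$$X=v+c\langle W\delta g\rangle,\qquad Q=\langle v\,\delta g\rangle,\qquad 
\delta g=\frac{(1+f_1f_2)X(\phi)+g_1g_2X(\phi+\pi)}{E_1+E_2}.\tag{17}$$

For an inversion-symmetric ensemble $W$ is symmetric, $\psi$ is even, and the response lies exactly in the odd sector, where $1-P$ is invertible. Then $\delta g=\Pi X$, with

$$\Pi=\frac{1+f_1f_2-g_1g_2}{E_1+E_2}=\frac{g_1-g_2}{z_1-z_2}.$$

The integration that led to Eq. (7) gives

$$\langle q\Pi\rangle=2\sum_j\rho_jq_j\,(L-\ln\psi_j-p)+F[q]+O(c),\tag{18}$$

$$p^{RR}=\frac{\zeta_1\ln\zeta_1-\zeta_2\ln\zeta_2}{\zeta_1-\zeta_2},\qquad 
p^{RA}=\frac{\zeta_1\ln\zeta_1+\zeta_2^*\ln\zeta_2^*}{\zeta_1+\zeta_2^*}.\tag{19}$$

Since $c\lambda L=1$, the vertex obeys $X=v+PX+O(c)$ at the nodes in both channels. Each $Q$ is of order $L$. The symmetry of $W$ lets us subtract them exactly before expanding:

$$Q^{RA}-Q^{RR}=\langle X^{RA}(\Pi^{RA}-\Pi^{RR})X^{RR}\rangle=2(X,X)\,(p^{RR}-p^{RA})+O(c).\tag{20}$$

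Both numerators in Eq. (19) equal $-i\omega/\omega_0$. At $\epsilon_1=\epsilon_2=0$ one has $p^{RR}=1$ and $p^{RA}=0$. Equations (8) and (9) follow; at $T>0$ the Fermi factors cut off $|\epsilon|\gg\omega_0$.

To obtain the bound, note that $P$ is self-adjoint in the product (1), with nonnegative entries and spectral radius 1. Its spectrum lies in $[-1,1]$, and hence $(X,X)\ge(v,v)/4$. Conversely, weak defects with form factors peaked at the nodes can approximate

$$W_{ij}\propto[a\,\delta_{ij}+(1-a)\,\delta_{i,-j}]/\rho_j+a'$$

for any $0\le a\le1$ and $a'>0$. The eigenvalue $\alpha$ in $Pv=\alpha v$ then ranges over all of $(-1,1)$, and $\sigma_{00}=\sigma_L/(1-\alpha)^2$. By continuity every ratio above $1/4$ is attained.

For isotropic scattering $Pv=0$, and we recover Ref. 3. For weak scattering among four equivalent nodes we recover Eq. (3.29) of Ref. 6. Modest anisotropy already defeats the comparison of the two pairing states. On a cylindrical Fermi surface, $W\propto1+2\alpha\cos(\phi-\phi')$ gives $Pv=\alpha v$. A $d$-wave superconductor with $\alpha=1-2^{-1/4}\approx0.16$ thus has the same $\sigma_{00}$ as the extended $s$-wave state of Ref. 3 with point defects. By Eq. (9) it also has the same line shape, up to the scale $\omega_0$. That extended $s$-wave state has $\langle\mathrm{sgn}\Delta\rangle\ne0$, so its point defects are nonresonant even at unitarity, as noted for such states in Ref. 4.

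We turn to resonant defects, at $w=0$, and now fix $\gamma$ by $2\gamma^2L=c$. The matrix in Eq. (3) is $\mathrm{diag}(A,A^*)$ plus a perturbation. The off-diagonal part of the perturbation is $O(\gamma L)$, and its diagonal part is $\pm i\,\delta f$ with $\delta f=[f-\mathrm{sgn}\Delta]$. Because $A$ is symmetric, its left null vectors are $U^T$. Taking the Schur complement on the null spaces gives

$$\hat T=-i\begin{pmatrix}0&\kappa(\phi,\phi')\\ \kappa(\phi'+\pi,\phi+\pi)&0\end{pmatrix}+O(1)+O\!\left(\frac{\delta f}{\gamma^2L^2}\right),\tag{21}$$

where $\kappa=\eta(\phi)\langle\eta^\dagger g\eta\rangle^{-1}\eta^\dagger(\phi')$.

The gap shift is therefore $O(c)+O(\delta f/L)$. On the other hand, Eq. (7) gives $\delta f=O(\tilde\Delta-\Delta)+O(c)$. Both quantities are consequently $O(c)\ll\gamma$, and the whole remainder in Eq. (21) is $O(1)$. Nonresonant species contribute only to this remainder. With $z=\gamma y$ we have $\langle\eta^\dagger g\eta\rangle=2\gamma L\,[S+O(1/L)]$, and Eq. (2) reduces to Eq. (10) up to $O(1/L)$.

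Equation (10) is the stationarity condition of the strictly concave function $\overline{\ln\det S}-\tfrac12(y,y)$ on $y\ge0$. This function tends to $-\infty$ at infinity and wherever some $S$ becomes singular. It increases inward from every face $y_i=0$. It therefore has a unique, nondegenerate interior maximum. The implicit function theorem extends this solution to large finite $L$ and to small $w>0$.

At zero energy $\hat T^A=\hat\tau_z\hat T^R\hat\tau_z$. The rung for the $\hat\tau_x$ component is therefore $+\Gamma$ in the $RA$ channel and $-\Gamma$ in the $RR$ channel, where $\Gamma=c\,\overline{|\kappa|^2}$. This sign change is the essential difference from case (i). The diagonal entries have rungs $O(1/L)$ and bounded nodal integrals, and all couplings between components are $O(\gamma L)$. Up to errors of order $\gamma$ times a power of $L$,

$$X^{RA}=v+\Gamma\Pi^{RA}X^{RA},\qquad X^{RR}=v-\Gamma\Pi^{RR}X^{RR},$$

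with $\Pi^{RA}=1/E$ and $\Pi^{RR}=f^2/E$. Here $\Gamma$ acts as an integral operator. Hence

$$Q^{RA}-Q^{RR}=\langle v^2g^2/E\rangle+\sum_{s=RA,RR}\langle v\,\Pi^s\,\Gamma\,\Pi^sX^s\rangle .\tag{22}$$

The first term tends to $2(v,v)$. At the nodes $\Gamma\Pi^s=\mathcal P+O(1/L)$. The matrix $\mathcal P$ is positive semidefinite by the Schur product theorem, and $\mathcal Py=y$ by Eq. (10). Its spectrum thus lies in $[0,1]$, and $1\pm\mathcal P$ are invertible on odd vectors. The sum in Eq. (22) equals

$$2L\left(v,\left[\frac{\mathcal P}{1-\mathcal P}+\frac{\mathcal P}{1+\mathcal P}\right]v\right)+O(1),\qquad 2L\simeq\ln\frac1c .\tag{23}$$

Since $(v,\mathcal Pv)=\overline{\mathrm{Tr}\,(S^{-1/2}JS^{-1/2})^2}$, the coefficient of $L$ is positive unless every $J$ vanishes.

If every $J$ vanishes, $\langle\eta^\dagger v\Pi^s\eta\rangle$ is $O(1)$ instead of $O(L)$. Then $\Gamma\Pi^sv$, $X^s-v$ and $\langle v\Pi^s\Gamma\Pi^sv\rangle$ are all $O(1/L)$. So is the remaining term $\langle(\Gamma\Pi^sv)\Pi^s(X^s-v)\rangle$, and $\sigma_{00}=\sigma_L+O(1/L)$. This establishes Eq. (11). A detuning of $B$ enters in the same way as $\delta f$, and leaves the result unchanged while it is small compared with $\gamma$.

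If a defect has an inversion center and its zero modes share one parity, then $\eta^\dagger\eta$ is even and $J=0$. Such defects give the universal value whatever their range and angular structure.

For an example of the other alternative, take the $d$-wave gap and a two-site defect along a crystal axis, with $\chi=(1,e^{i\mathbf k\cdot\mathbf r})$. Let $s=\langle\mathrm{sgn}\Delta\,\cos\mathbf k\cdot\mathbf r\rangle\neq0$ and $B=\mathrm{diag}(s,-s)$. Then $U=(1,i)^T$ and $|\eta|^2=2(1-\sin\mathbf k\cdot\mathbf r)$. Put $\mu=\sin(k_fr/\sqrt2)$, with $0<|\mu|<1$. If the four orientations are equally abundant, $\mathcal Pv=\tfrac12\mu^2v$ and

$$\frac{\sigma_{00}}{\sigma_L}\simeq\frac{2\mu^2}{4-\mu^4}\,\ln\frac1c .\tag{24}$$

A logarithm of this form is latent in Eq. (3.23) of Ref. 6, if the two rungs there are given opposite signs. The $t$-matrix of that work omits $[\mathrm{sgn}\Delta]$, however, and so does not contain the resonance condition or the modes $\eta$.

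We now prove Eq. (12), which needs no ladder. For each configuration of defects, time reversal makes the Bogoliubov Hamiltonian anticommute with $\hat\tau_z$. An eigenstate $|m\rangle$ of energy $\epsilon_m$ therefore has a partner $\hat\tau_z|m\rangle$ of energy $-\epsilon_m$. In a volume $\mathcal V$ the Kubo formula is

$$\sigma_1=\frac{\pi e^2}{\omega\mathcal V}\sum_{m,l}|\langle m|v|l\rangle|^2\,[n(\epsilon_l)-n(\epsilon_m)]\,\delta(\omega-\epsilon_m+\epsilon_l).$$

Every term is nonnegative. Keeping only the transitions between partners gives

$$\sigma_1\ge\frac{\pi e^2}{2\omega}\tanh\frac{\omega}{4T}\;\frac1{\mathcal V}\sum_m\langle m|v\hat\tau_z|m\rangle^2\,\delta(\epsilon_m-\omega/2).\tag{25}$$

The level density is $2N$, and a mean square is at least the square of the mean. This yields Eq. (12) in any energy window. The quasiclassical form of $u$ follows because the spectral density has diagonal entries $\mathrm{Re}\,g(\phi)$ and $\mathrm{Re}\,g(\phi+\pi)$ in our basis.

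As a check, we evaluate Eq. (17) to leading order when $u\neq0$. Now $X\simeq a\psi$ with $a=O(1/c)$. For this $X$ the nodal integral is that of Eq. (18), with $\ln\sqrt{\psi\check\psi}$ in place of $\ln\psi$ and with the two relative signs in each line of Eq. (19) reversed. Projection on $\rho\check\psi$ gives $a=-u\gamma/\omega_0p$, and so $Q=-N(0)u^2/N_f\omega_0p$. It follows that

$$Q^{RA}-Q^{RR}\simeq\frac{N(0)\,u^2}{N_f}\;\frac{2\,\mathrm{Re}\,\zeta_2}{0-i(\epsilon_1+\epsilon_2)} .\tag{26}$$

Inserted in Eq. (6), this reproduces the right side of Eq. (12), including its coefficient. To this order the bound is saturated.

A nonzero $u$ requires skew scattering, $W_{ij}\ne W_{ji}$, and is invisible in the Born approximation. It does occur. Align all the two-site defects above along the field, and detune them slightly from resonance. Then $A^{-1}$ is nearly proportional to $UU^T$, so that $W_{ij}\propto|\eta_i|^2|\eta_{-j}|^2$ and $\psi\propto|\eta|^2$. This gives $|u|\simeq|\mu|v_f/\sqrt2$, which is of the order of the Fermi velocity.

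Transitions between particle-hole partner *bands* are known to become allowed in clean crystals without inversion symmetry [11,12]. In the present case the disorder both breaks the symmetry and supplies states at zero energy, which makes the transitions singular. Singular responses of a different origin have been discussed for isolated point defects [13] and for large classical scatterers [14].

Finally we consider the $c$-axis response of inversion-symmetric ensembles. For weak incoherent coupling, Ref. 3 gives $\sigma_{00}^\perp=2e^2d^2N_f\langle\langle g(\phi)g(\phi')/\tau_\perp(\phi,\phi')\rangle\rangle$, where $d$ is the layer spacing. If $1/\tau_\perp$ is smooth, Eq. (7) reduces this to

$$\sigma_{00}^\perp\simeq8e^2d^2N_f\,(\gamma L)^2\sum_{ij}\frac{\rho_i\rho_j\,y_iy_j}{\tau_\perp(\phi_i,\phi_j)},\tag{27}$$

with $y=\psi$ in case (i). The factor $(\gamma L)^2$ is exponentially small in case (i), and proportional to $c\ln(1/c)$ in case (ii). The $c$-axis absorption thus reveals which case applies.

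*Conclusion.* The residual absorption measures the nodal slopes only under conditions that can now be stated. With nonresonant, unoriented defects of unknown shape it yields the one-sided bound $(v,v)\le2\sigma_{00}/e^2N_f$ and nothing sharper, and its line shape carries no further information about the gap. With resonant defects no finite nonuniversal factor survives. If the $c$-axis data show resonant scaling and the in-plane value saturates on dilution, that value is $\sigma_L$. Polar defects instead produce an upturn $\tanh(\omega/4T)/\omega$ for fields along their axis.

These results have definite limits. Apart from the exact inequality (12), they belong to quasiclassical $t$-matrix theory, which omits the interference and localization effects that matter at the lowest energies [1,15]. We have also omitted the Fermi-liquid renormalization of the current [6]. The order parameter was held fixed; parity justifies this for inversion-symmetric ensembles, but for polar ones it is an approximation. We have not solved the dilute limit of ensembles that lack inversion symmetry and are either resonant or have $u=0$.

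---

[1] P. A. Lee, Phys. Rev. Lett. **71**, 1887 (1993).

[2] P. J. Hirschfeld, W. O. Putikka, and D. J. Scalapino, Phys. Rev. Lett. **71**, 3705 (1993).

[3] M. Palumbo and M. J. Graf, arXiv:cond-mat/9507078.

[4] L. S. Borkowski, P. J. Hirschfeld, and W. O. Putikka, arXiv:cond-mat/9506039.

[5] M. J. Graf, S.-K. Yip, J. A. Sauls, and D. Rainer, Phys. Rev. B **53**, 15147 (1996).

[6] A. C. Durst and P. A. Lee, Phys. Rev. B **62**, 1270 (2000); equation numbers refer to arXiv:cond-mat/9908182.

[7] T. S. Nunner and P. J. Hirschfeld, arXiv:cond-mat/0411321.

[8] D. M. Broun *et al.*, arXiv:2312.16632.

[9] J. W. Serene and D. Rainer, Phys. Rep. **101**, 221 (1983); L. J. Buchholtz and G. Zwicknagl, Phys. Rev. B **23**, 5788 (1981).

[10] J. W. Helton, R. Rashid Far, and R. Speicher, Int. Math. Res. Not. **2007**, rnm086.

[11] T. Xu, T. Morimoto, and J. E. Moore, arXiv:1908.10476.

[12] J. Ahn and N. Nagaosa, arXiv:2010.02956.

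[13] S.-W. Tsai and P. J. Hirschfeld, arXiv:cond-mat/0203330.

[14] D. E. Sheehy, arXiv:cond-mat/0303013.

[15] A. A. Nersesyan, A. M. Tsvelik, and F. Wenger, Phys. Rev. Lett. **72**, 2628 (1994); W. A. Atkinson and P. J. Hirschfeld, arXiv:cond-mat/0108519.
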